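# Weak dispersive shock waves and ring dark solitons in a two-dimensional defocusing optical material

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional spreading of a weak, wide intensity hump on a uniform background. The hump may have any shape, and the defocusing nonlinearity need not be of Kerr type. We prove that the outgoing wave is described, through wave breaking and beyond it, by a Fredholm determinant built from the line integrals of the input intensity. Long after breaking, the dispersive shock ends in a train of ring dark solitons that lags behind the sound front by $\frac32\mathcal A^{2/3}t^{1/3}$. We obtain $\mathcal A$ in closed form, together with the next term of this law and the spacing and contrast of the rings. This extends the theory of non-dissipative weak shocks to two dimensions, without recourse to Whitham averaging.

## I. Introduction

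A light beam in a defocusing medium behaves as a compressible fluid, with the propagation distance in the role of time. A bright spot on a uniform background spreads, steepens and breaks, and diffraction then turns the breaking front into a dispersive shock wave (DSW). This evolution has been studied experimentally in planar and in circular geometry [1–3]. It is usually described by Whitham modulation theory [4,5].

Isoard, Kamchatnov and Pavloff [6] applied that theory to a planar hump in a Kerr medium. They found that the soliton edge of the shock ultimately runs ahead of sound by a distance $\frac32\mathcal A_{\rm pl}^{2/3}t^{1/3}$, where the single constant $\mathcal A_{\rm pl}$ retains the memory of the input. This is a dispersive analogue of Landau's law for weak viscous shocks [7]. The planar theory was later extended to saturable media [8] and tested experimentally [2].

The two-dimensional problem, which is not integrable, was left open in Ref. [6]. The radial Whitham equations have been derived [9]. Shallow ring dark solitons are known to obey the cylindrical Korteweg–de Vries (cKdV) equation [10] and to fade as $t^{-2/3}$ [11]. The choice of initial data for this equation is discussed in Ref. [12], its validity for a Boussinesq model with data given at a large radius is proved in Ref. [13], and its zero-dispersion limit for a step is computed in Ref. [14]. To our knowledge, the asymptotic position of the two-dimensional shock has not been expressed in terms of the input beam.

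In this work we obtain that expression for weak humps. It holds for a general defocusing nonlinearity, requires no symmetry of the input, and is proved starting from the nonlinear Schrödinger (NLS) equation. Two limits are taken in succession. First the hump is made wide at a fixed value of the product of its height and width. Then this product is made large, and the shock is observed long after breaking.

The paper is organized as follows. Section II introduces the model and its linear far field. In Sec. III we justify the cKdV description from the input plane onward. We match a radiation field to a far-field equation as in the theory of quasilinear waves [15], and control the error by a modulated energy [16] in the factorized form of Ref. [17]. Section IV solves the far-field problem. Its scattering theory [18,19] and its determinant solutions [20,21] are known, but we need them for slowly decaying data given at the singular time $t=0$, so we derive them in that setting. Section V contains the main result. The mechanism by which successive terms of a determinant produce successive solitons goes back to Khruslov [22]; see also Ref. [23]. Section VI compares the result with the planar and viscous laws, and Sec. VII concludes.

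## II. The model and the linear approximation

In the paraxial approximation the field obeys

$$i\psi_t=-\tfrac12\nabla^2\psi+f(\rho)\psi,\qquad \rho=|\psi|^2,\qquad \mathbf r\in\mathbb R^2. \tag{1}$$

We choose the units and the overall phase so that the background intensity is $1$, $f(1)=0$ and $f'(1)=1$. The sound velocity is then $1$. We assume that $f$ is smooth and that

$$f'>0,\qquad \rho|f''|\le Cf',\qquad \Gamma\equiv\tfrac12[3+f''(1)]>0 .$$

A Kerr medium has $\Gamma=3/2$. The saturable nonlinearity $\rho/(1+\gamma\rho)$ has $\Gamma=(3+\gamma)/(2+2\gamma)$. The input is

$$\psi(\mathbf r,0)=\sqrt{1+a\,h(\mathbf r/R)},\qquad a>0, \tag{2}$$

where $h$ is any real Schwartz function. We denote by $\psi$ the smooth global solution (see Ref. [24] for the Cauchy problem). The strength of the hump is measured by

$$N=\Gamma aR/\sqrt3 . \tag{3}$$

We use the variables

$$\epsilon=1/R,\quad \boldsymbol\xi=\epsilon\mathbf r=\xi\,\mathbf e_\theta,\quad T=\epsilon t,\quad x=T-\xi,\quad z=\epsilon\sqrt{3T/2}. \tag{4}$$

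Thus $x$ is the distance behind the sound front, in units of $R$. From now on gradients are taken with respect to $\boldsymbol\xi$, and $\langle x\rangle=(1+x^2)^{1/2}$.

In the linear, dispersionless approximation the intensity is $1+\epsilon\eta$ and the flow velocity is $\epsilon\nabla\varphi$, where

$$\eta_T+\nabla^2\varphi=0,\qquad \varphi_T+\eta=0,\qquad (\eta,\varphi)|_{T=0}=(aRh,0). \tag{5}$$

The far field depends on the line integrals of the input,

$$P(s,\theta)=\int h(\boldsymbol\xi)\,\delta(s+\mathbf e_\theta\cdot\boldsymbol\xi)\,d^2\xi .$$

The radiation field theorem [15,25] states that, as $T\to\infty$,

$$\|\eta+\mu\,\xi^{-1/2}w_0\|_{L^2}+\|\nabla\varphi+\mu\,\xi^{-1/2}w_0\,\mathbf e_\theta\|_{L^2}\to0 . \tag{6}$$

In our normalization $\mu=\sqrt6/(4\Gamma)$ and

$$w_0(x,\theta)=-\frac N\pi\int_{-\infty}^x\frac{P'(s)\,ds}{\sqrt{x-s}} .$$

The function that will govern the shock is the Hilbert transform of $P$,

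$$g(s,\theta)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{P(s')\,ds'}{s-s'} . \tag{7}$$

Since $(ik)^{-1/2}=-i\,\mathrm{sgn}(k)\,(-ik)^{-1/2}$, Fourier transformation gives the Abel pair

$$w_0(x)=-\frac1\pi\int_x^\infty\frac{\Phi'(s)\,ds}{\sqrt{s-x}},\qquad \Phi(s)=\int_s^\infty\frac{w_0(x)\,dx}{\sqrt{x-s}},\qquad \Phi=Ng. \tag{8}$$

With $M=\int h\,d^2\xi$, one has

$$g=\frac M{\pi s}+O(s^{-2}),\qquad |\partial_s^jg|\le C_j\langle s\rangle^{-1-j},\qquad w_0=\frac{NM}{2\pi x^{3/2}}+O(Nx^{-5/2})\quad(x\to+\infty). \tag{9}$$

Unless $P$ vanishes identically, $g$ takes positive values. For $M\ne0$ this follows from Eq. (9). For $M=0$, $g$ is integrable and has zero integral.

## III. The nonlinear stage of evolution

### A. The far-field equation

We shall show that at finite $z$ the profile $w_0$ must be replaced by the solution of

$$w_z+ww_x+\frac z6\,w_{xxx}=0,\qquad w|_{z=0}=w_0, \tag{10}$$

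in which $\theta$ is a parameter. Equivalently, $w/z$ solves the standard cKdV equation in the time $z^2/12$. Without the last term, the profile would break at $z\sim1/N$, that is, at $t_{\rm WB}\sim R/a^2$.

The usual energy method for the KdV equation [26] applies to Eq. (10). The $L^2$ norm is conserved, and

$$\frac d{dz}\|w\|_{H^k}\le C_k\|w_x\|_\infty\|w\|_{H^k},\qquad \frac d{dz}\|w-\tilde w\|_2\le\|w_x\|_\infty\|w-\tilde w\|_2 \tag{11}$$

for any two solutions $w,\tilde w$. The dispersion coefficient $\beta=z/6$ does not enter these inequalities, which gives local existence from $z=0$. The KdV integrals

$$I_1=\int(\beta w_x^2-\tfrac13w^3)\,dx,\qquad I_2=\int(\beta^2w_{xx}^2-\tfrac53\beta ww_x^2+\tfrac5{36}w^4)\,dx$$

obey $dI_j/dz=\frac16\partial_\beta I_j$. The Gagliardo–Nirenberg and Gronwall inequalities then bound $\|w\|_{H^2}$ on every finite interval of $z$, in terms of $\|w_0\|_{H^2}$. Hence the solution is global.

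Weighted versions of Eq. (11) show that the flow preserves the Schwartz class. It also preserves the class $\mathcal X$ of real functions with $\langle x\rangle^{1/2}\partial_x^jw\in L^2$ for all $j$, and this class contains $w_0$.

### B. A stability estimate

Let $\bar\psi=\sqrt{\bar\rho}\,e^{iS/\epsilon}$ be a comparison function, with $\frac12\le\bar\rho\le2$ and $\mathbf u=\nabla S$. Its residuals in the hydrodynamic equations are

$$\mathcal R_1=\bar\rho_T+\nabla\!\cdot(\bar\rho\mathbf u),\qquad \mathcal R_2=S_T+\frac{u^2}2+f(\bar\rho)-\frac{\epsilon^2}2\frac{\nabla^2\sqrt{\bar\rho}}{\sqrt{\bar\rho}} .$$

Set $U'=f$ and $p=\rho f-U$, and write $U(\rho|\bar\rho)=U(\rho)-U(\bar\rho)-U'(\bar\rho)(\rho-\bar\rho)$, and likewise for $p$. Our assumptions on $f$ give

$$|p(\rho|\bar\rho)|\le CU(\rho|\bar\rho),\qquad (\sqrt\rho-\sqrt{\bar\rho})^2\le CU(\rho|\bar\rho).$$

For $W=\psi/\bar\psi$ we define

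$$E=\int\Big[\frac{\epsilon^2}2\bar\rho\,|\nabla W|^2+U(\rho|\bar\rho)\Big]d^2\xi .$$

Equation (1) becomes

$$W_T+\mathbf u\cdot\nabla W=\frac1{i\epsilon\bar\rho}\frac{\delta E}{\delta W^*}+\omega W,\qquad \omega=-\frac{i\mathcal R_2}\epsilon-\frac{\mathcal R_1}{2\bar\rho}.$$

The first term on the right conserves $E$. The remaining terms, together with the variation of $\bar\rho$, give

$$\begin{aligned}\frac{dE}{dT}=\int\Big[&-\epsilon^2\bar\rho\,\partial_iu_j\,\mathrm{Re}(\partial_iW^*\partial_jW)-p(\rho|\bar\rho)\,\nabla\!\cdot\mathbf u\\&+\epsilon^2\bar\rho\,\mathrm{Re}(W\nabla W^*\!\cdot\nabla\omega)-f'(\bar\rho)(\rho-\bar\rho)\mathcal R_1\Big]d^2\xi .\end{aligned}$$

We put $\mathcal R=|\mathcal R_1|+\epsilon|\nabla\omega|$ and use $\sqrt\rho\le\sqrt2+|\sqrt\rho-\sqrt{\bar\rho}|$ to obtain

$$\frac{dE}{dT}\le C\big(\|\nabla\mathbf u\|_\infty+\|\mathcal R\|_\infty\big)E+C\|\mathcal R\|_2\sqrt E . \tag{12}$$

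We shall also need to change the comparison function. Note that $\epsilon\sqrt{\bar\rho}|\nabla W|=|\epsilon\nabla\psi-\mathbf Q\psi|$, with $\mathbf Q=\epsilon\nabla\ln\bar\psi$. For two comparison functions with bounded $\mathbf Q$, the triangle inequality therefore gives

$$\sqrt{E_2}\le C\big(\sqrt{E_1}+\|\bar\rho_1-\bar\rho_2\|_2+\|\mathbf Q_1-\mathbf Q_2\|_2\big). \tag{13}$$

### C. Comparison with the NLS solution

Fix $N$, a final value $Z$ of $z$, and a large time $T_1$. For $T\le T_1$ we take $\bar\rho=1+\epsilon\eta$ and $S=\epsilon\varphi$ from Eq. (5). Then $E(0)=0$ and $\mathcal R=O(\epsilon^2)$, so that $\sqrt{E(T_1)}=O(\epsilon^2)$.

For later times we first remove the tail of $w_0$. Derivatives of test functions are dense in $H^2$. We may therefore approximate $w_0$ in $H^2$, uniformly in $\theta$, by $\tilde w_0=\partial_xB_0$ with $B_0(x,\theta)$ smooth and compactly supported. The corresponding solution of Eq. (10) has zero integral, so $\tilde w=B_x$ with $B$ in the Schwartz class. Constants that depend on $B_0$ are denoted by $\tilde C$.

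Let $\vartheta$ be a smooth cutoff, with $0\le\vartheta\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We take

$$S=\epsilon\mu\,\xi^{-1/2}B(x,\theta,z)\,\vartheta(2x/T),\qquad \bar\rho=1-S_T-\frac{u^2}2-\frac{f''(1)}2S_T^2-\frac{\epsilon^2}4\nabla^2S_T .$$

The function $S$ and its derivatives decrease rapidly in $x$ and have $L^2$ norms $O(\epsilon)$. Since $z\le Z$, each of the following factors is $O(1/T)$: the amplitude $\epsilon T^{-1/2}$, the dispersion $\epsilon^2$, the rate $dz/dT=z/2T$, the curvature $1/\xi$ and, up to a factor $x$, the difference $\xi/T-1$.

Our choice of $\bar\rho$ cancels $\mathcal R_2$ up to terms that contain two such factors. To the same accuracy,

$$\begin{aligned}\mathcal R_1&\simeq\nabla^2S-S_{TT}-2\nabla S\cdot\nabla S_T-S_T\nabla^2S-f''(1)S_TS_{TT}-\tfrac{\epsilon^2}4\nabla^2S_{TT}\\&\simeq-\frac{\epsilon\mu}{\sqrt\xi}\Big[\frac zT\tilde w_z+\frac{2\Gamma\mu\epsilon}{\sqrt T}\tilde w\tilde w_x+\frac{\epsilon^2}4\tilde w_{xxx}\Big].\end{aligned}$$

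The angular derivatives carry a factor $\xi^{-2}$ and belong to the remainder. Because $2\Gamma\mu=\sqrt{3/2}$, the bracket is $z/T$ times the left-hand side of Eq. (10), and it vanishes. The remainders keep their order when differentiated, so

$$\|\mathcal R\|_2+\|\mathcal R\|_\infty\le\frac{\tilde C\epsilon}{T^2},\qquad \|\nabla\mathbf u\|_\infty\le\frac{C\epsilon}{T^{1/2}}\|\tilde w_x\|_\infty+\frac{\tilde C\epsilon}{T^{3/2}} .$$

For small $\epsilon$, the time integral of $\|\nabla\mathbf u\|_\infty$ up to $z=Z$ is thus bounded independently of $B_0$. We use Eqs. (6) and (13) at $T=T_1$, and then Eq. (12), to get

$$\limsup_{\epsilon\to0}\ \epsilon^{-1}\sqrt{E}\le C\|w_0-\tilde w_0\|_2+o(1),\qquad T_1\to\infty .$$

We now let $T_1\to\infty$, and then $\tilde w_0\to w_0$ using Eq. (11). This proves the following statement.

*For fixed $N>0$ and $z>0$, the solution of Eqs. (1) and (2) satisfies*

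$$\lim_{R\to\infty}\int\Big|\,2(|\psi|-1)+\frac{\mu\,w(x,\theta,z)}{\sqrt{Rr}}\Big|^2d^2r=0. \tag{14}$$

The squared norm of the second term tends to the constant $\mu^2\iint w_0^2\,dx\,d\theta$, so the relative error vanishes. No restriction is placed on $z$, and Eq. (14) holds after wave breaking.

## IV. Solution in the shock region

### A. The spectral density

We fix $\theta$ and allow any $w_0\in\mathcal X$, with $\Phi$ defined by the second formula of Eq. (8). Equation (10) is the compatibility condition of

$$-z^2\chi''+(x-zw)\chi=s\chi, \tag{15}$$

$$\chi_z=-\Big[\frac{2(x-s)}{3z}+\frac w3\Big]\chi'+\Big[\frac{w'}6-\frac2{3z}\Big]\chi, \tag{16}$$

where primes now denote derivatives in $x$. The Wronskian $\{\chi_1,\chi_2\}=z^2(\chi_1\chi_2'-\chi_1'\chi_2)$ of two solutions is independent of $x$ and $z$.

For $\mathrm{Im}\,s\ge0$, put $\zeta=z^{-2/3}(x-s)$ with $-\pi\le\arg\zeta\le0$. When $w=0$, two solutions with $\{e_+,e_-\}=1$ are

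$$e_+=z^{-2/3}\mathrm{Ai}(\zeta),\qquad e_-=\pi z^{-2/3}[\mathrm{Bi}(\zeta)+i\,\mathrm{Ai}(\zeta)].$$

They satisfy $|e_\pm|\le Cz^{-2/3}\langle|\zeta|\rangle^{-1/4}\exp(\mp\frac23\mathrm{Re}\,\zeta^{3/2})$, and $\mathrm{Re}\,\zeta^{3/2}$ is nondecreasing in $x$. The Jost solutions are defined by

$$\chi_\pm(x)=e_\pm(x)+z\int_x^{\pm\infty}[e_-(x)e_+(x')-e_+(x)e_-(x')]\,w(x')\chi_\pm(x')\,dx'.$$

The $n$th iterate is at most $J^n/n!$ times the bound on $e_\pm$, and similarly for its derivative, where

$$J(s)=Cz^{-1/3}\int|w|\,\langle|\zeta|\rangle^{-1/2}dx\le C\int\frac{|w|\,dx}{|x-s|^{1/2}} .$$

For $w\in\mathcal X$, the Cauchy–Schwarz inequality shows that $J$ is finite and tends to zero as $|s|\to\infty$. Hence $\chi_\pm$ are analytic for $\mathrm{Im}\,s>0$ and continuous up to the real axis. The function $\chi_+$ is entire in $s$, and real for real $s$. The Wronskian

$$\alpha(s)=\{\chi_+,\chi_-\}=1-z\int e_-\,w\,\chi_+\,dx$$

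tends to $1$ at infinity.

Next, $\alpha$ does not depend on $z$. Take $\mathrm{Im}\,s>0$, and suppose first that $w$ is a Schwartz function. The difference of the two sides of Eq. (16), evaluated on $\chi_\pm$, solves Eq. (15) and is $o(e_\pm)$ as $x\to\pm\infty$. It therefore vanishes, and $\alpha$ is constant. The general case follows by truncating $w_0$. The truncated solutions converge in $L^2$ and are bounded in the weighted norm, so they converge in the norm $\int|w|\langle x\rangle^{-1/2}dx$, in which $\alpha$ is continuous.

We may thus compute $\alpha$ in the limit $z\to0$. Its $n$th iterate is an integral over $x_1<\dots<x_n$, dominated uniformly in $z$ by the second bound on $J$. Since $ze_+e_-\to\frac12(x-s)^{-1/2}$, the integrand tends to $\prod_i[-\frac12w_0(x_i)(x_i-s)^{-1/2}]$; all its other terms are exponentially small. Summing the series gives

$$\alpha(s)=\exp\Big[-\frac12\int\frac{w_0(x)\,dx}{\sqrt{x-s}}\Big],\qquad |\alpha(s)|^{-2}=e^{\Phi(s)}\quad(s\in\mathbb R). \tag{17}$$

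We write $\chi=\chi_+$ and $\Psi=\chi_-/\alpha$, so that $\{\chi,\Psi\}=1$. For real $s$, $\mathrm{Im}\,\Psi$ has zero Wronskian with $\chi$ and is proportional to it. The coefficient is $\{\mathrm{Im}\,\Psi,\mathrm{Re}\,\Psi\}$, which equals $\pi|\alpha|^{-2}$ when evaluated at $x\to-\infty$. Thus

$$\mathrm{Im}\,\Psi=\pi e^{\Phi}\chi . \tag{18}$$

### B. The determinant formula

Let $w_*$ be a second solution in $\mathcal X$, such that $\sigma=e^\Phi-e^{\Phi_*}$ has compact support. Following the method of spectral mappings [27], we write $\chi=A_1\chi_*+A_2\chi_*'$, with

$$A_1=z^2(\chi\Psi_*'-\Psi\chi_*'),\qquad A_2=z^2(\Psi\chi_*-\chi\Psi_*).$$

These functions are analytic in the upper half-plane, and tend to $1$ and $0$ at infinity because $J\to0$. By Eq. (18), their imaginary parts on the real axis are $-\pi z^2\sigma\chi\chi_*'$ and $\pi z^2\sigma\chi\chi_*$. Cauchy's formula gives

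$$\chi(s)+\int K(s,s')\,\sigma(s')\chi(s')\,ds'=\chi_*(s), \tag{19}$$

$$K(s,s')=z^2\,\frac{\chi_*'(s)\chi_*(s')-\chi_*(s)\chi_*'(s')}{s-s'}=\int_x^\infty\chi_*(x',s)\chi_*(x',s')\,dx'. \tag{20}$$

We differentiate Eq. (19) twice in $x$, using the second form of $K$. We then eliminate the second derivatives by Eq. (15), using the first form. The result is $w-w_*=-2zm'$, where $m=\int\sigma\chi\chi_*\,ds$.

Since $K'=-\chi_*\otimes\chi_*$, the determinant $D=\det(1+K\sigma)$ obeys $D'=-mD$ wherever it is nonzero. As $m$ is continuous and $D\to1$ at $+\infty$, $D$ is positive everywhere. We obtain

$$w=w_*+2z\,(\ln D)''. \tag{21}$$

In particular, we may take $w_*=0$, truncate $\Phi$, and remove the truncation by Eq. (11). *The outgoing wave at every $z>0$ is then given by the $L^2$ limit*

$$w=\lim_{L\to\infty}2z\,\partial_x^2\ln\det\big[1+K_{\rm Ai}\,(e^{Ng(s)\vartheta(s/L)}-1)\big], \tag{22}$$

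*where $K_{\rm Ai}$ is the kernel (20) with $\chi_*=e_+$.*

## V. Motion of the soliton edge of the shock

We fix a direction in which $P\not\equiv0$. Let $g_m>0$ be the maximum of $g$, and $s_m$ the largest point at which it is reached. We consider the limit

$$N\to\infty,\qquad \tau\equiv Nz\to\infty,\qquad \ell\equiv\frac{\ln(N\tau)}N\to0 . \tag{23}$$

Since $\tau^2\sim t/t_{\rm WB}$, this covers all times that are long compared with the breaking time but not exponentially long in $N$. The relevant position and wave number are

$$X=\big(\tfrac34g_m\tau\big)^{2/3},\qquad \kappa=\frac{\sqrt X}z=\frac{3Ng_m}{4X}.$$

We also write $\kappa_x=\sqrt x/z$. The constants below may depend on $g$, but not on $N$ or $z$.

### A. A smooth reference wave

The tail (9) shifts the solitons by many times their width, so it cannot be dropped. We include it in the reference solution of Eq. (21) by choosing

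$$\Phi_*=Ng(s)[1-\vartheta(s/L)],\qquad L=\Lambda\tau^{2/5}+z^{2/3},$$

where $\Lambda$ is a large constant. Then $\sigma$ is supported in $[-L,L]$, the initial data of $w$ and $w_*$ agree for $x\ge L$, and

$$\delta\equiv L/X=O(\tau^{-4/15}+N^{-2/3})\to0 .$$

For $z'=\mathsf t z$ with $0\le\mathsf t\le1$, we write $w_*(x,z')=NL^{-3/2}v(y,\mathsf t)$, where $y=x/L$. Equation (10) becomes

$$v_{\mathsf t}+\beta_1vv_y+\beta_2\mathsf t\,v_{yyy}=0,\qquad \beta_1=\frac\tau{L^{5/2}}\le\Lambda^{-5/2},\qquad \beta_2=\frac{z^2}{6L^3}\le\frac16 .$$

By Eqs. (8) and (9), the initial value satisfies $|\partial^jv_0|\le C_j\langle y\rangle^{-3/2-j}$ for $y\ge0$. An integration by parts gives $|\partial^jv_0|\le C_j\langle y\rangle^{-5/4}$ for $y<0$. For large $\Lambda$, Eq. (11) then gives $\|v\|_{H^3}\le C$ up to $\mathsf t=1$. In other words, the reference wave has not yet broken.

To control its tail, put $d=v-v_0$ and $\varpi=1+\max(y,0)^4$. Kato's weighted identity [26] reads

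$$\begin{aligned}\frac d{d\mathsf t}\int\varpi d^2=&\int\big[\beta_1(\varpi v)_y-2\beta_1\varpi v_0'+\beta_2\mathsf t\,\varpi'''\big]d^2-3\beta_2\mathsf t\int\varpi'd_y^2\\&-2\int\varpi d\,(\beta_1v_0v_0'+\beta_2\mathsf t\,v_0''').\end{aligned}$$

It is applied first with the bounded weight $\varpi/(1+\varpi/n)$, after which $n\to\infty$. The second term is nonpositive, and the source is bounded in $L^2(\varpi\,dy)$. Hence $\int\varpi d^2\le C$.

For the potential $V=x-zw_*$ at the final time, these estimates give

$$|V-x|\le CL,\qquad |V'|\le C,\qquad \|V''\|_2\le CL^{-1/2}, \tag{24}$$

and, for $x\ge X/2$,

$$\int_x^\infty\frac{|w_*-w_0|}{\sqrt{x'}}\,dx'\le\frac{CNL}{x^2},\qquad \int_x^\infty w_*^2\,dx'\le\frac{CN^2}{x^2}. \tag{25}$$

For $x\ge X/2$ and complex $|s|\le x/2$, Eq. (15) for $\chi_*$ has no turning point to the right of $x$, and $\mathrm{Re}\sqrt{V-s}>0$ there. The relative error of the Liouville–Green approximation [28] is then bounded by

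$$Cz\int_x^\infty\Big(\frac{|V''|}{|V-s|^{3/2}}+\frac{V'^2}{|V-s|^{5/2}}\Big)dx'\le Cz\big(L^{-1/2}x^{-1}+x^{-3/2}\big)\le C\delta .$$

Consequently,

$$\chi_*^2=\frac{1+O(\delta)}{4\pi z\sqrt{x-s}}\exp\Big[-\frac{4(x-s)^{3/2}}{3z}-\frac2z\int_x^\infty\big(\sqrt{x'-s}-\sqrt{V-s}\big)dx'\Big], \tag{26}$$

$$q\equiv-\frac{\chi_*'}{\chi_*}=\frac{\sqrt{x-s}}z[1+O(\delta)],\qquad q'=O(\delta\kappa_x^2),\qquad q''=O(\delta\kappa_x^3). \tag{27}$$

The last two bounds follow from $q'=q^2-(V-s)/z^2$ and $1/(x\kappa_x)=O(\delta)$.

Now take $s$ real, $|s|\le L$ and $X/2\le x\le2X$. We expand the square root in Eq. (26) to first order in $zw_*$. By Eq. (25), the remainder contributes $O(zN^2X^{-7/2})=O(N/X^2)$ to the exponent. Equations (9) and (25) then give

$$\ln\chi_*^2=-Ng_m\Big(\frac xX\Big)^{3/2}+2\kappa_xs\,[1+O(\delta)]-\frac{NM}{2\pi x}+O\Big(\frac{N\delta}X+N\ell\Big). \tag{28}$$

### B. The terms of the determinant

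We write $K=\chi_*(s)\chi_*(s')k(s,s')$, where $k=z^2[q(s')-q(s)]/(s-s')$. For $|s|,|s'|\le x/4$, Eq. (27) and Cauchy's estimates give

$$k=\frac z{\sqrt{x-s}+\sqrt{x-s'}}+O(\delta/\kappa_x),\qquad \partial_x^ik=O(\delta\kappa_x^{i-1})\quad(i=1,2).$$

Let $\Delta$ be the Vandermonde determinant of $s_1,\dots,s_n\in[-L,L]$. Then $\det[k(s_i,s_j)]=\Delta^2k_n$, where $k_n$ is the determinant of the divided differences of $k$. By analyticity, its $(i,j)$ entry is at most $C\kappa_x^{-1}(C/x)^{i+j-2}$. The correction to $k$ and its $x$ derivatives obey the corresponding bounds, with the additional factors displayed above. Thus, for all $n\geq1$ and for $i=0,1,2$,

$$|\partial_x^ik_n|\le C^{n^2}\kappa_x^{i-n}x^{-n(n-1)}. \tag{29}$$

For fixed $n$, the leading part of $k$ gives a Cauchy determinant, whence

$$k_n=\frac{1+O(\delta)}{(2\kappa_x)^n(4x)^{n(n-1)}},\qquad \partial_x^ik_n=O(\delta\kappa_x^i)\,k_n\quad(i=1,2). \tag{30}$$

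The Fredholm series is $D=1+\sum_{n\ge1}D_n$, with

$$D_n=\frac1{n!}\int\Delta^2k_n\prod_{j=1}^n\sigma(s_j)\chi_*^2(s_j)\,ds_j .$$

Let $\nu_j$ be the minimum of $\int Q^2|\sigma|\chi_*^2\,ds$ over monic polynomials $Q(s)$ of degree $j-1$. Heine's formula [29] states that

$$\frac1{n!}\int\Delta^2\prod_{j=1}^n|\sigma(s_j)|\chi_*^2(s_j)\,ds_j=\nu_1\cdots\nu_n .$$

We define

$$b_j(x)=\frac{\nu_j}{2\kappa_x(4x)^{2j-2}},\qquad \Pi_n=b_1\cdots b_n,\qquad \Pi_0=1 .$$

These functions have three properties.

(i) Multiplying a trial polynomial by $s$ gives $\nu_{j+1}\le L^2\nu_j$. Hence $b_{j+1}\le\delta^2b_j$.

(ii) The minimum $\nu_j$ is monotonic in the weight. Equation (27) therefore shows that, for fixed $j$, $\ln b_j$ decreases with $x$ at the rate $2\kappa_x[1+O(\delta)]$.

(iii) For fixed $j$ and $X/2\le x\le2X$,

$$\ln b_j=Ng_m\Big[1-\Big(\frac xX\Big)^{3/2}\Big]+2\kappa_xs_m-\frac{NM}{2\pi x}+o\Big(\frac NX\Big)+O(N\ell). \tag{31}$$

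For the lower bound in (iii), restrict the integral to $|s-s_m|\le1/N$, where $\sigma\ge ce^{Ng_m}$. This gives $\nu_j\ge c_jN^{1-2j}e^{Ng_m}\min\chi_*^2$, and one applies Eq. (28).

For the upper bound, use $\nu_j\le2L^{2j-1}\max(|\sigma|\chi_*^2)$ and $|\sigma|\le e^{N\max(g,0)}$. Fix any $\eta_0>0$. For $s\le s_m+\eta_0$, the $s$-dependent part of the exponent is at most $Ng_m+2\kappa_x[s_m+\eta_0+o(1)]$. For larger $s$, $\max(g,0)$ stays below $g_m$ by a fixed amount, whereas $\kappa_xL=O(N\delta)$. Letting $\eta_0\to0$ proves Eq. (31).

Where $\sigma$ is negative, $|\sigma|\le1$. Moreover, $\chi_*^2$ varies only by a factor $e^{o(N)}$ on $[-L,L]$. The relative contribution of these points to $D_n$ is thus at most

$$C_nL^{2n-2}\nu_n^{-1}\int_{\sigma<0}|\sigma|\chi_*^2\,ds\le e^{-Ng_m+o(N)} .$$

Equations (27), (29) and (30) now give, for $i=0,1,2$,

$$|\partial_x^iD_n|\le C^{n^2}\kappa_x^i\,\Pi_n\qquad(n\ge1,\ x\ge X/2), \tag{32}$$

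$$\partial_x^iD_n=\kappa_x^i\,[(-2n)^i+o(1)]\,\Pi_n\qquad(n\text{ fixed},\ X/2\le x\le2X). \tag{33}$$

### C. The soliton train

By (ii) and (iii), $b_j$ equals $1$ at a single point $x_j$. Solving Eq. (31) gives

$$x_j=X+s_m-\frac M{3\pi g_m}+o(1)+O(X\ell). \tag{34}$$

By (i) and (ii), $\kappa(x_j-x_{j+1})\ge[1+o(1)]\ln(1/\delta)\to\infty$.

Consider the interval around $x_j$ bounded by the midpoints between $x_j$ and its neighbors. For $j=1$, let it extend up to $2X$. On this interval $b_{j+1}\to0$ and, if $j>1$, $b_{j-1}\to\infty$, both uniformly. For $n>j$, property (i) gives

$$\Pi_n\le\Pi_j\,b_{j+1}^{n-j}\,\delta^{(n-j)(n-j-1)},$$

which overcomes the factor $C^{n^2}$ in Eq. (32). Hence only the terms of orders $j-1$ and $j$ contribute to $D$, $D'$ and $D''$ at leading order. Equation (33) yields

$$(\ln D)''=4\kappa_x^2\Big[\frac{b_j}{(1+b_j)^2}+o(1)\Big]=\kappa^2\,\mathrm{sech}^2[\kappa(x-x_j)]+o(\kappa^2),$$

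where the last step uses (ii) and $x_j/X\to1$.

For $x>2X$, Eq. (32) gives $|(\ln D)''|\le C\kappa_x^2b_1$, which is $o(\kappa^2)$ by (ii) and (iii). Finally, $w_*/z=O(\delta\kappa^2)$ by Eq. (24). Equation (21) then gives our main result.

*In the limit (23), for every fixed $n$ and uniformly for $x\ge\frac12(x_n+x_{n+1})$,*

$$\frac wz=2\kappa^2\sum_{j=1}^n\mathrm{sech}^2[\kappa(x-x_j)]+o(\kappa^2). \tag{35}$$

*The centers are given by Eq. (34), and $\kappa(x_j-x_{j+1})\to\infty$.*

The estimate extends to $x=+\infty$. There is therefore no soliton of comparable depth behind $x_1$, and $x_1$ is the edge of the shock.

The spacing can be made explicit when the maximum of $g$ is unique and nondegenerate. By Eq. (26) and Cauchy's estimates, the first two $s$ derivatives of $\ln\chi_*^2$ are $o(N)$. The weight $|\sigma|\chi_*^2$ is then asymptotically a Gaussian of variance $1/(N|g''(s_m)|)$. Laplace's method gives $\nu_{j+1}/\nu_j\sim j/(N|g''(s_m)|)$, so that

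$$x_j-x_{j+1}=[1+o(1)]\,\frac{\ln(NX^2)}{2\kappa}. \tag{36}$$

## VI. Discussion and experimental considerations

We combine Eqs. (14), (34) and (35), taking the limit $R\to\infty$ first and the limit (23) second. In the original variables the soliton edge is at

$$r_{\rm S}\simeq t-\frac32\,\mathcal A^{2/3}t^{1/3}-R\Big(s_m-\frac M{3\pi g_m}\Big), \tag{37}$$

where $\mathcal A=Ng_m/2$, that is,

$$\mathcal A(\theta)=\frac{\Gamma}{2\sqrt3\,\pi}\,\max_s\ \mathrm{p.v.}\!\int\frac{\rho(\mathbf r,0)-1}{s+\mathbf e_\theta\cdot\mathbf r}\,d^2r . \tag{38}$$

The $t^{1/3}$ term holds throughout the range (23). The constant term is significant when, in addition, $X\ell\ll1$. Near the edge the intensity is

$$\rho\simeq1-\frac3{2\Gamma}\Big(\frac{\mathcal A}t\Big)^{2/3}\sum_j\mathrm{sech}^2\Big[\Big(\frac{\mathcal A}t\Big)^{1/3}(r-r_j)\Big],\qquad r_j=t-Rx_j . \tag{39}$$

The contrast $(\rho_{\max}-\rho_{\min})/(\rho_{\max}+\rho_{\min})$ of this profile is $(3/4\Gamma)(\mathcal A/t)^{2/3}$ at leading order. The medium enters only through $\Gamma$, and the recorded input intensity fixes everything else.

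For a comparison with Ref. [6], it is useful to put the planar constant in closed form as well. Let $r$ be the planar coordinate and $\lambda^\pm=u/2\pm\sqrt\rho$ the Riemann invariants. The dispersionless Kerr equations imply that the form

$$\sqrt{(\lambda^+-1)(1-\lambda^-)}\;[\,dr-(1+u/2)\,dt\,]$$

is closed. It vanishes on the two characteristics $\lambda^+=1$ that bound the right-moving pulse, so its integral across that pulse is conserved. After the splitting, $\lambda^-=-1$, and the integral is $\sqrt2\int\sqrt{\lambda^+-1}\,dr$, taken along the possibly multivalued profile. This is $\sqrt2$ times the constant defined in Ref. [6]. For a hump initially at rest, therefore,

$$\mathcal A_{\rm pl}=\frac1{\sqrt2}\int\sqrt{\rho(r,0)-1}\;dr . \tag{40}$$

The exponent $1/3$ is common to the two geometries, but the laws differ in three ways.

1. The planar edge runs ahead of sound, because it sits on a raised intensity ramp. The two-dimensional edge lags behind sound, and its solitons travel on the unperturbed background at leading order.
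2. The planar constant scales as $a^{1/2}R$, whereas $\mathcal A$ scales as $aR$.
3. For a circular input, $P$ is even and $g$ is odd. A hump and the opposite dip therefore have the same $\mathcal A$, and their edges differ only through the constant term of Eq. (37).

Viscous shocks behave differently again. In Landau's cylindrical law [7] the displacement grows as $t^{1/4}$ and the amplitude decays as $t^{-3/4}$, whereas here the exponents are $1/3$ and $-2/3$.

As an example, take a Gaussian spot $h=\pm e^{-\xi^2}$ in a Kerr medium. Then $g$ is $\pm2$ times Dawson's integral, whose maximum is $0.541$, reached at $s=0.924$ [30]. Equation (37) becomes

$$r_{\rm S}\simeq t-\tfrac32\,(0.469\,aR)^{2/3}\,t^{1/3}\mp0.616\,R .$$

It applies for $1/R\ll a\ll1$ and $t\gg R/a^2$, in the sense of the successive limits stated above.

## VII. Conclusion

We have obtained a weak-shock law for two-dimensional light propagation, for an arbitrary smooth localized input and a general defocusing nonlinearity. The full outgoing wave is given by Eq. (22). The position of its soliton edge is given by Eqs. (37) and (38), and the individual rings by Eqs. (36) and (39). Every such input with nonzero excess power, whether a hump or a dip, emits dark solitons in all directions in the regime considered.

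The link (14) with the NLS equation holds in the mean-square sense, and we have not estimated how large $R$ must be for given $N$ and $z$. The hump must also be weak. When its height is comparable to the background, as in the planar examples of Ref. [6], breaking occurs before the far field is reached, and the two-dimensional constant $\mathcal A$ remains unknown.
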